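# On the number, spacing and size of cities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does geography or history determine the spatial economy? We study Krugman's core–periphery model on an arbitrary compact metric space, where every point can host production. Every stable equilibrium is a finite system of point cities. Under the usual no-black-hole condition, on a $k$-dimensional geography with transport cost rate $\tau$, the number of cities is of order $\tau^k$ and their spacing is of order $1/\tau$. In every equilibrium, geography fixes the distribution of income up to an error $O(1/\tau)$, and fixes regional population and welfare up to a constant factor. These conclusions are sharp. We construct exponentially many stable urban systems, and differences in population and welfare survive as the number of cities grows. The construction works on the circle for all admissible parameters, and on two-dimensional tori, with nearly hexagonal market areas, in two ranges of parameters.

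JEL-Classification: R12, R13, F12, C62

## 1 Introduction

Economic geography asks why production gathers in cities, and how much of the resulting map is due to natural conditions rather than past accidents. The evidence suggests that both matter. Japanese cities regained their relative sizes after wartime bombing (Davis and Weinstein, 2002). Yet portage cities outlived portage (Bleakley and Lin, 2012), and the collapse of Roman towns permanently moved Britain's urban network (Michaels and Rauch, 2018).

Theory for general geographies has mostly delivered conditions for uniqueness (Allen and Arkolakis, 2014; Allen, Arkolakis and Li, 2024). Lanzara and Santacesaria (2025) bring this approach to systems of cities, and argue that the location of cities can be indeterminate while their sizes are determined. Their cities come from a given finite list of sites, and their uniqueness conditions require large commuting costs or distant sites. This leaves open the questions raised by Krugman (1993, 1996). If every point can host production, why are there finitely many cities? How many are there, and how far apart? When there are many equilibria, what do they have in common?

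We answer these questions in the model of Krugman (1991) and Fujita, Krugman and Venables (1999, Chapters 5–6; henceforth FKV), allowing for heterogeneous productivity, amenities and farm population. There are four results.

1. On every compact geography and for all parameters, a stable equilibrium consists of finitely many cities.
2. Under the no-black-hole condition, all equilibria on a regular geography share the same large-scale distribution of income. Their regional populations and real wages differ by at most a constant factor, however many cities there are.
3. In the same setting, the number of cities, their spacing and the size of the largest city are determined up to constants in every stable equilibrium.
4. History can determine the rest. There are exponentially many stable urban systems, and regional population and welfare remain indeterminate in the limit of many cities. We prove this on the circle for all parameters, and on two-dimensional tori when agglomeration forces are either weak or close to the black-hole threshold.

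The first result rests on a difference of orders. When workers move between two locations at a small distance $\delta$, the gain from their own varieties and spending is of order $\delta$. Competition works through customers elsewhere, who can hardly tell the two locations apart, and its effect is of order $\delta^2$. The second result rests on a weighted income identity, which prevents a large city from living off a hierarchy of smaller ones. Neither argument needs symmetry or a potential function.

The closest precedent for the first and third results is Ohtake and Yagi (2022). For the circular economy, they conclude that workers gather in finitely many cities, whose maximal number rises with transport costs. Picard and Tabuchi (2010), Takayama, Ikeda and Thisse (2020) and Ohtake (2025) study the stability of cities on a circle in related models. Akamatsu et al. (2026) classify the models that generate several cities. Krugman (1996) conjectured hexagonal market areas in two dimensions. Ikeda and Murota (2014) and Ikeda, Murota and Takayama (2017) obtain them on finite lattices, by bifurcation theory and numerical stability analysis. To our knowledge, earlier work neither describes the stable equilibria of this model on general geographies nor bounds the differences between all its equilibria.

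We borrow several ideas. Lock-in through a cusp in market potential is due to Fujita and Krugman (1995), and Berliant and Kung (2006) prove indeterminacy of city locations in their model. Fourier analysis of stability follows FKV, and our change of variables is related to Robert-Nicoud (2005). Testing stability with transfers between nearby points has a counterpart for interaction energies in Carrillo, Figalli and Patacchini (2017).

## 2 A spatial model without predetermined sites

### 2.1 Setup

Let $(X,d)$ be a compact metric space. Immobile farmers, of mass $1-\mu$, are distributed according to a probability measure $\varphi$. Mobile workers, of mass $\mu\in(0,1)$, are distributed according to a probability measure $\lambda$. Everyone spends a share $\mu$ of income on differentiated manufactures with elasticity of substitution $\sigma>1$. The farm good is freely traded and each farmer earns one unit of it. Manufactures are produced under monopolistic competition and face iceberg costs $e^{\tau d(x,y)}$. Productivity $A$ and amenities $b$ are positive Lipschitz functions on $X$. Put
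$$\kappa=\tau(\sigma-1),\qquad \theta=\frac{\mu\sigma}{\sigma-1},\qquad K(x,y)=e^{-\kappa d(x,y)},\qquad K\nu(x)=\int K(x,y)\,d\nu(y).$$

**Market equilibrium.** Given $\lambda$, the income measure $Y$, the price index $\Delta^{1/(1-\sigma)}$ and the wage $w$ satisfy
$$Y=\mu w\lambda+(1-\mu)\varphi,\qquad \Delta=K\big((A/w)^{\sigma-1}\lambda\big),\qquad w^\sigma=A^{\sigma-1}K(Y/\Delta).\tag{1}$$
The real wage, including amenities, is $\omega=b\,w\,\Delta^{\mu/(\sigma-1)}$. It is defined at vacant locations too.

**Spatial equilibrium.** A probability measure $\lambda$ is a *spatial equilibrium* if $\omega$ equals its maximum $\bar\omega$ on the support of $\lambda$. A *city* is an atom of $\lambda$. The next statement is preliminary; see Mossay (2006) and Tabata et al. (2013) for earlier results on system (1).

**Proposition 1.** *For every nonzero finite measure $\lambda$, system (1) has a unique positive continuous solution $w$. There is a continuous kernel $H$, depending on $\lambda$, such that the derivative of $\log\omega(x)$ in the direction of a signed measure $\nu$ is $\int H(x,y)\,d\nu(y)$. A spatial equilibrium exists.*

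*Proof.* See Appendix B.1.

**Stability.** The marginal effect on $\log(\omega(x)/\omega(y))$ of moving workers from $y$ to $x$ is
$$\Gamma(x,y)=H(x,x)-H(y,x)-H(x,y)+H(y,y).$$

**Definition 1.** A spatial equilibrium is *stable* if $\Gamma(x,y)\le0$ for all $x,y$ in its support. It is *strictly stable* if its support is finite, $\omega<\bar\omega$ off the support, and $\iint H\,d\nu\,d\nu<0$ for every nonzero $\nu$ on the support with total mass zero.

Stability is the usual two-region test, applied to each pair of inhabited locations. We prove necessary conditions under this weak notion and existence under the strict one. Both are linked to the migration dynamics
$$\dot\lambda=\varsigma\,(\omega-\hat\omega)\,\lambda,\qquad \hat\omega=\frac{\int\varsigma\omega\,d\lambda}{\int\varsigma\,d\lambda},\tag{2}$$
where the local speed of adjustment $\varsigma(x)$ is bounded and bounded away from zero. FKV take $\varsigma$ constant.

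**Lemma 1.** *If a spatial equilibrium is not stable, then for some $\varsigma$ the linearization of (2) has an eigenvalue with positive real part. A strictly stable equilibrium is stable. It is also asymptotically stable under (2), for every $\varsigma$, on every finite set of sites containing its support.*

*Proof.* See Appendix B.2.

**Restrictions on the geography.** Our first theorem needs no further assumptions. The next two use the following ones, where $B_\rho(x)$ denotes a ball.

**Assumption 1.** There are $k>0$ and $M\ge1$ such that $\rho^k/M\le\varphi(B_\rho(x))\le M\rho^k$ for all $x\in X$ and $0<\rho\le1$. Moreover, $|\log A|\le M$, $|\log b|\le M$, and $\log A$ is $M$-Lipschitz.

**Assumption 2 (no black hole).** $\theta<1$.

With a farm density bounded above and below, Assumption 1 covers circles and finite road networks ($k=1$), as well as tori and planar Lipschitz domains ($k=2$). The distance can reflect terrain and infrastructure.

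## 3 Structure and multiplicity of spatial equilibria

### 3.1 Stable equilibria are systems of cities

The share of a firm's sales at $x$ that goes to farmers is
$$\zeta(x)=(1-\mu)\,\frac{K(\varphi/\Delta)(x)}{K(Y/\Delta)(x)}.$$
It is continuous and positive, so it has a positive minimum $\zeta_{\min}$.

**Theorem 1.** *Every stable equilibrium consists of finitely many cities. Any two of them are at distance at least $c\,\zeta_{\min}/\kappa$, where $c>0$ depends only on $\mu$, $\sigma$ and an upper bound for $\operatorname{Lip}(\log A)/\kappa$.*

*Proof.* See Appendix B.3.

The theorem excludes densities, industrial belts along curves, and infinite sequences of towns. Thus a finite set of production sites need not be assumed.

### 3.2 What geography determines

Let $\mathcal W_1(\nu,\nu')=\sup\{\int f\,d(\nu-\nu'):\operatorname{Lip}f\le1\}$ be the Wasserstein distance. By (1), the distribution $w\lambda$ of workers' earnings is a probability measure.

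**Theorem 2.** *Suppose that Assumptions 1–2 hold. There are positive constants $c,C,R$, depending only on $\mu,\sigma,k,M$, such that for $\kappa\ge R$ every spatial equilibrium, stable or not, satisfies:*

a) $\mathcal W_1(w\lambda,\varphi)\le C/\kappa$;

b) *$c\le w\le C$, $\;c\le\kappa^k\Delta\le C$ and $\zeta\ge c$ everywhere on $X$;*

c) *$c\rho^k\le\lambda(B_\rho(x))\le C\rho^k$ for all $x\in X$ and $R/\kappa\le\rho\le1$.*

*Proof.* See Appendix B.4.

By part a), any two equilibria have nearly the same distribution of income at scales above $1/\kappa$. By part b), real wages everywhere are of order $\kappa^{-k\mu/(\sigma-1)}$. No historical path can therefore change welfare, or the population of a large ball, by more than a fixed factor.

Assumption 2 cannot be dropped. If $\theta\ge1$ and $A,b$ are constant, a single city is an equilibrium for every $\kappa$, as FKV observe.

**Theorem 3.** *In the setting of Theorem 2, the constants can be chosen so that every stable equilibrium has the following properties:*

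a) *its number $N$ of cities satisfies $c\kappa^k\le N\le C\kappa^k$;*

b) *any two cities are at least $c/\kappa$ apart;*

c) *no city has mass above $C\kappa^{-k}$, and every ball of radius $R/\kappa$ contains a city of mass at least $c\kappa^{-k}$;*

d) $\mathcal W_1(w\lambda,\varphi)\ge c/\kappa$.

*Proof.* See Appendix B.5.

Part d) shows that the rate in Theorem 2 is exact for every stable equilibrium.

### 3.3 What history determines

We construct stable equilibria by deforming a lattice. Let $L\subset\mathbb R^k$, $k\in\{1,2\}$, be a lattice with cell volume $v$, and let $\langle\cdot\rangle$ denote the average over a cell. Define
$$G_\xi(x)=\sum_{y\in L}e^{-|x-y|+i\xi\cdot y},\qquad G=G_0,$$
$$s(x)=\frac{G(x)}{G(0)},\quad F(x)=\Big\langle\frac{G(\cdot-x)}{G}\Big\rangle,\quad t(\xi)=\frac{G_\xi(0)}{G(0)},\quad r(\xi)=\Big\langle\frac{|G_\xi|^2}{G^2}\Big\rangle.$$
We call $L$ *viable* if
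$$\big(\mu s+(1-\mu)F\big)s^\theta<1\quad\text{on }\mathbb R^k\setminus L,\tag{3}$$
$$g(\xi):=(\theta+\mu)t-\mu(1+\theta)t^2-(1-\mu)r<0\quad\text{for all }\xi.\tag{4}$$
These are the sustain and break conditions for equal cities on $L$ in a homogeneous economy with $\kappa=1$. The first fails if the lattice is too sparse and the second if it is too dense. The issue is whether one spacing satisfies both.

**Proposition 2.** *Suppose that Assumption 2 holds.*

a) *For $k=1$, a viable lattice exists.*

b) *For $k=2$, there are absolute constants $\theta_0>0$ and $\theta_1<1$ such that a viable hexagonal lattice exists whenever $\theta\le\theta_0$ or $\theta\ge\theta_1$.*

*Proof.* See Appendix B.6.

**Theorem 4.** *Let $X$ be a flat torus of dimension $k\in\{1,2\}$, and let $\varphi$ have a positive Lipschitz density. Suppose that Assumption 2 holds and that a viable lattice exists. Then:*

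a) *there is $c>0$ such that, for all large $\kappa$, there are $N\ge c\kappa^k$ disjoint balls of radius $c/\kappa$ for which every choice of one point in each ball is the support of a strictly stable equilibrium;*

b) *there are strictly stable equilibria $\lambda_\kappa$ and $\lambda'_\kappa$ that converge weakly to different limits as $\kappa\to\infty$, and whose real-wage ratio $\bar\omega'_\kappa/\bar\omega_\kappa$ converges to a number greater than one.*

*Proof.* See Appendix B.7.

Part a) gives at least $2^N$ stable urban systems, any two of which differ by moving some city a fixed fraction of the typical spacing. Productivity, amenities and farm density can be heterogeneous. Part b) shows that the constant factors in Theorem 2 b)–c) cannot be replaced by $1+o(1)$. A region that inherits fewer and larger cities offers its workers a lower price index. It then supports more workers, at lower nominal wages, on the same total income.

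### 3.4 Discussion

#### 3.4.1 Comparison with the empirical literature

A strictly stable system recovers from small shocks to city sizes. Its cities could nevertheless have stood elsewhere, so their locations persist without natural advantages and may change after a collapse. This agrees with the reading of the evidence proposed by Lanzara and Santacesaria (2025). Theorems 2 and 4 add a distinction between outcomes: the effect of history on regional income vanishes with aggregation, whereas its effect on regional population need not.

Theorem 3 also has a negative implication. The largest city is at most a constant multiple of the average city, while Zipf's law would make the ratio of order $N/\log N$. No stable equilibrium of this one-industry model on a regular geography can follow Zipf's law as $N$ grows.

#### 3.4.2 Scope of the results

The model has immobile farmers and no commuting, so our results do not contain those of Lanzara and Santacesaria. Theorems 1 and 3 use Definition 1. We do not claim them for an equilibrium that is stable under (2) only for one particular choice of speeds. Theorem 2 needs no stability assumption.

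In two dimensions, we do not prove that a viable lattice exists for $\theta_0<\theta<\theta_1$, and our constants $\theta_0,\theta_1$ are not explicit. For any given calibration, Theorem 4 reduces the question to inequalities (3)–(4).

## 4 Concluding remarks

In the core–periphery model, stability turns a continuum of possible sites into a finite system of cities. Geography and transport costs fix its scale and the regional distribution of income. History can select the sites, and has a bounded but lasting effect on population and welfare.

Two questions remain. One is the existence of stable planar systems for all parameters. The other is whether migration converges to such a system from general initial conditions, and which spacing it selects.

## Appendix A Mathematical tools

### A.1 Trade shares and changes of units

Put $n=(A/w)^{\sigma-1}\lambda$, $E=w\lambda$, $q=K(Y/\Delta)$ and $a=A^{\sigma-1}b^\sigma$. A market equilibrium satisfies
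$$\Delta=Kn,\quad Y=\mu E+(1-\mu)\varphi,\quad E=qn,\quad w^\sigma=A^{\sigma-1}q,\quad \omega^\sigma=aq\Delta^\theta.\tag{A.1}$$
Conversely, measures $n,E$ satisfying the first three equations, with $q=K(Y/\Delta)$, give a market equilibrium: define $w$ by the fourth equation and set $\lambda=E/w$. By the triangle inequality,
$$K(x,y)\Delta(y)\le\Delta(x),\qquad K(x,y)q(y)\le q(x).\tag{A.2}$$

Define the positive operators
$$Pf=\frac{K(fn)}{\Delta},\qquad Qf=\frac{K(fY/\Delta)}{q},\qquad Wf=\frac{\mu K(fE/\Delta)}{q}.$$
They average over purchases, over sales, and over sales to workers. Thus $P1=Q1=1$ and $W1=1-\zeta$.

We use two changes of units.

- In *local units*, $d$ is replaced by $\kappa d$, so that $K=e^{-d}$. On a $k$-dimensional geography we also multiply $\lambda$ and $\varphi$ by $\kappa^k$. This multiplies $\Delta$ by $\kappa^k$ and leaves $w,q,\zeta$ unchanged.
- *Population scaling* by $m>0$ replaces $(n,q)$ by $(m^\sigma n,m^{-\sigma}q)$. It preserves (A.1), $E$ and $\zeta$. It multiplies $\lambda$ by $m$, $w$ by $1/m$, and $\omega$ by $m^{\theta-1}$.

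### A.2 Lattice sums

Let $L^*=\{p:p\cdot L\subset2\pi\mathbb Z\}$ and $\hat c(p)=(1+|p|^2)^{-(k+1)/2}$. Poisson summation gives
$$G_\xi(x)=\langle G\rangle\sum_{p\in L^*}\hat c(\xi+p)e^{i(\xi+p)\cdot x},\qquad v\langle G\rangle=\int e^{-|x|}dx.\tag{A.3}$$
Hence $0<t\le1$ and $s<1$ off $L$. Also, $\chi(L):=vG(0)$ is a constant multiple of $\sum_{p\in L^*}\hat c(p)$, so it increases strictly when $L$ is stretched in any direction.

Put $\gamma=(\theta+\mu)/(1-\mu)$. Since $\mu<\theta<1$, we have $\theta<\gamma<2\theta/(1-\theta)$. Condition (4) is equivalent to
$$r>\gamma t(1-t)+\theta t^2.\tag{A.4}$$

We also use Wiener's lemma: a summable convolution kernel on $L$ whose Fourier transform never vanishes has a summable convolution inverse. By Cramer's rule, the same holds for a matrix kernel whose transform has nonvanishing determinant.

## Appendix B Proofs

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, $\|\cdot\|$ is the supremum norm.

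### B.1 Proof of Proposition 1

For $w=e^z$, let $\mathcal T(z)=\sigma^{-1}\log(A^{\sigma-1}q)$. The solutions of (1) are the fixed points of $\mathcal T$ on $C(X)$.

By (A.2), the functions $\mathcal T(z)$ have a common Lipschitz constant. Subtract from $\mathcal T(z)$ the constant $c(z)$ that makes the $\lambda$-integral of its exponential equal to one. The resulting continuous map has relatively compact range, so it has a fixed point by Schauder's theorem. There, $e^{\sigma c(z)}E=qn$ and $E(X)=1$. Symmetry of $K$ gives $\int q\,dn=Y(X)=1$, so $c(z)=0$.

The derivative of $\mathcal T$ is $\mathcal A=(W+(\sigma-1)QP)/\sigma$. This operator is positive and $\mathcal A1=1-\zeta/\sigma<1$. Integrating along a segment gives $\|\mathcal T(z)-\mathcal T(z')\|<\|z-z'\|$ for $z\ne z'$, which proves uniqueness. Also $\|(I-\mathcal A)^{-1}\|\le\sigma/\zeta_{\min}$, so the implicit function theorem applies.

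For a signed measure $\nu$, put
$$D_\nu=\frac{K(w\nu/q)}{\Delta},\qquad S_\nu=\frac{\mu K(w\nu/\Delta)}{q}.$$
The derivatives $\dot z$, $D$ and $h$ of $\log w$, $\log\Delta$ and $\log\omega$ in the direction $\nu$ solve
$$D=D_\nu-(\sigma-1)P\dot z,\qquad \sigma\dot z=S_\nu+W\dot z-QD,\qquad h=\dot z+\frac\theta\sigma D.\tag{B.1}$$
In particular, $\sigma(I-\mathcal A)\dot z=S_\nu-QD_\nu$. Taking $\nu$ to be a unit mass at $y$ defines the continuous kernel $H(\cdot,y)$.

For probability measures $\lambda$, the log wages lie in a compact subset of $C(X)$. Uniqueness then implies that $\lambda\mapsto\omega$ is continuous from the weak topology to $C(X)$. The Fan–Glicksberg theorem, applied to the correspondence sending $\lambda$ to the probability measures on $\arg\max\omega$, gives a spatial equilibrium. ∎

### B.2 Proof of Lemma 1

For perturbations $(1+f)\lambda$, the linearization of (2) is the compact operator on $L^1(\lambda)$ given by
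$$f\mapsto\bar\omega\varsigma\Big(h_f-\frac{\int\varsigma h_f\,d\lambda}{\int\varsigma\,d\lambda}\Big),\qquad h_f=\int H(\cdot,y)f(y)\,d\lambda(y).$$
Its range consists of perturbations with total mass zero.

Suppose that $\Gamma(x,y)>0$ for $x,y$ in the support. Take small disjoint neighborhoods $U\ni x$ and $V\ni y$, and set $\varsigma=\epsilon+1_U/\lambda(U)+1_V/\lambda(V)$. For $\epsilon=0$, the operator maps into $L^1(U\cup V)$. On that space, replacing $H$ by its values at $x$ and $y$ gives a rank-one operator with eigenvalue $\bar\omega\Gamma(x,y)/2$ and norm bounded independently of $U,V$. The replacement error tends to zero in norm as $U,V$ shrink. An eigenvalue with positive real part therefore exists, and it persists for small $\epsilon>0$.

Strict stability implies stability by taking $\nu$ to be a transfer between two cities. On a finite set of sites, the linearization is block triangular. Each vacant site contributes the eigenvalue $\varsigma(\omega-\bar\omega)<0$. On the cities, $\sum_i\nu_i^2/(\varsigma_i\lambda_i)$ has time derivative $2\bar\omega\iint H\,d\nu\,d\nu<0$. All eigenvalues thus have negative real part. ∎

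### B.3 Proof of Theorem 1

Rescale distances so that $K=e^{-d}$. Let $\delta=d(x,y)\in(0,1]$, let $\nu$ be the unit transfer from $y$ to $x$, and put $J=w/(q\Delta)$. By (A.1)–(A.2), the logarithms of $\Delta,q,w,J$ are $C$-Lipschitz.

The kernels of $D_\nu$ and $S_\nu$ are
$$\frac{K(x',y')w(y')}{\Delta(x')q(y')}\quad\text{and}\quad\frac{\mu K(x',y')w(y')}{q(x')\Delta(y')}.$$
By (A.2), both are at most $J(y')$, and their logarithms are $C$-Lipschitz in $y'$. Hence $\|D_\nu\|+\|S_\nu\|\le C\delta J(x)$. From (B.1),
$$\|\dot z\|+\|D\|\le C\delta J(x)/\zeta_{\min},$$
$$\sigma h=\theta D_\nu+S_\nu+\big[W\dot z-QD-\theta(\sigma-1)P\dot z\big].$$
The kernels of $P,Q,W$ at $x$ and at $y$ differ by a factor of at most $e^{2\delta}$. The bracket therefore changes by at most $C\delta^2J(x)/\zeta_{\min}$ between $x$ and $y$.

For a kernel of the form $K(x',y')f_1(x')f_2(y')$, the double difference over $x,y$ equals
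$$(1-e^{-\delta})\big(f_1(x)f_2(y)+f_1(y)f_2(x)\big)+\big(f_1(x)-f_1(y)\big)\big(f_2(x)-f_2(y)\big).$$
Apply this identity to $D_\nu$ and $S_\nu$. Since $\Gamma(x,y)=h(x)-h(y)$, we obtain
$$\sigma\Gamma(x,y)=J(x)\Big[2(\theta+\mu)\delta+O(\delta^2/\zeta_{\min})\Big].$$
This is positive for $0<\delta<c\,\zeta_{\min}$. The support of a stable equilibrium is therefore $c\,\zeta_{\min}$-separated, and it is finite by compactness. ∎

### B.4 Proof of Theorem 2

Use local units. If a measure $\nu$ gives mass at most one to every unit ball, Fubini's theorem gives, for $\rho\ge1$,
$$\nu(B_\rho(x))\le M\int_{B_{2\rho}(x)}\nu(B_1(u))\,d\varphi(u)\le C\rho^k.\tag{B.2}$$
Consequently, $\int e^{-\beta d(x,y)}d\nu(y)\le C_\beta$ for each $\beta>0$. Up to a constant, this applies to $\varphi$. It also applies to $n/\Delta$, because $\Delta\ge e^{-2}n(B_1(x))$ on $B_1(x)$.

Since $\theta\neq1$, population scaling lets us assume temporarily that $\bar\omega=1$. Then $aq\Delta^\theta\le1$, with equality on $\mathcal S=\operatorname{supp}\lambda$.

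*Step 1: a lower bound on $\Delta$.* Farmers in $B_1(x)$ and (A.2) give $q(x)\ge c/\Delta(x)$. Thus $\Delta^{\theta-1}\le C$, and so $\Delta\ge c$.

*Step 2: sales are local.* For $x,y\in\mathcal S$, we have $q(y)/q(x)\le C(\Delta(x)/\Delta(y))^\theta\le Ce^{\theta d(x,y)}$. The kernel of $W$ therefore satisfies
$$W(x,dy)\le Ce^{-(1-\theta)d(x,y)}\frac{n(dy)}{\Delta(y)},\qquad\text{so}\qquad\int d(x,y)\,W(x,dy)\le C.$$
Next put $\theta'=(1+\theta)/2$. Step 1 and (A.2) give $1/\Delta(y)\le Ce^{\theta'd(x,y)}\Delta(x)^{-\theta'}$. Integrating against $K\varphi$ and using $1/q=a\Delta^\theta$, we obtain
$$\zeta\le C\Delta^{-(1-\theta)/2}\quad\text{on }\mathcal S.\tag{B.3}$$

*Step 3: an upper bound on $\Delta$.* Fix $x_0\in X$ and let $f=e^{-\eta d(x_0,\cdot)}$. Symmetry of $K$ gives the income identity
$$\int Wf\,dE=\mu\int f\,dE.$$
Since $f(y)\ge f(x)(1-\eta d(x,y))$, Step 2 gives $Wf\ge(1-\zeta-C\eta)f$ on $\mathcal S$. Hence
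$$(1-\mu-C\eta)\int f\,dE\le\int f\zeta\,dE.$$
Fix $\eta\in(0,1-\theta]$ with $C\eta\le(1-\mu)/3$. By (B.3), there is a constant $C_0$ such that $\zeta\le(1-\mu)/3$ on $\mathcal S\cap\{\Delta>C_0\}$. On the rest of $\mathcal S$, we have $\zeta\le1$ and $E=a^{-1}\Delta^{1-\theta}(n/\Delta)\le Cn/\Delta$. It follows that
$$\frac{1-\mu}3\int f\,dE\le C\int\frac f\Delta\,dn\le C.$$
Finally, $n=a\Delta^\theta E$, and $\Delta(y)\le e^{d(x_0,y)}\Delta(x_0)$. Substituting into $\Delta=Kn$ gives
$$\Delta(x_0)^{1-\theta}\le C\int e^{-(1-\theta)d(x_0,y)}\,dE(y)\le C\int f\,dE\le C.$$

*Step 4: proof of b).* We now have $c\le\Delta\le C$. Since $c/\Delta\le q\le C\Delta^{-\theta}$, the functions $q$ and $w$ are bounded above and below, and $\zeta\ge c$. Before population scaling, $\int w\,d\lambda=\lambda(X)$. The scaling factor is therefore also bounded above and below, and we may undo it.

*Step 5: proof of c).* By b), $\lambda$ is comparable to $n$, and $n(B_1(x))\le e\Delta(x)\le C$. The upper bound follows from (B.2). Moreover,
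$$c\le\Delta(x)\le n(B_\rho(x))+Ce^{-\rho/2}.$$
For a large constant $R$, every ball of radius $R/2$ thus has $\lambda$-mass at least $c$. For $R\le\rho\le\kappa$, integrating this bound gives
$$c\rho^k\le\int_{B_{\rho/2}(x)}\lambda(B_{R/2}(u))\,d\varphi(u)\le C\lambda(B_\rho(x)).$$

*Step 6: proof of a).* The bounds on $n$ and $\Delta$ give $\int d(x,y)P(x,dy)\le C$. In the original units, $\|Pf-f\|\le C/\kappa$ for every 1-Lipschitz $f$. Symmetry of $K$ gives $\int f\,dE=\int Pf\,dY$. Therefore
$$(1-\mu)\int f\,d(E-\varphi)=\int(Pf-f)\,dY\le C/\kappa.\qquad∎$$

### B.5 Proof of Theorem 3

Theorems 1 and 2 b) give the separation in b). Disjoint balls around the cities then give $N\le C\kappa^k$, and show that a ball of radius $R/\kappa$ contains at most $C$ cities. Together with Theorem 2 c), this proves c). The upper bound on city size gives $N\ge c\kappa^k$.

For d), let $f$ be the distance to the nearest city. For a small constant $c$, we have $\varphi(f\le c/\kappa)\le NM(c/\kappa)^k\le1/2$. Hence $\int f\,d\varphi\ge c/(2\kappa)$, whereas $\int f\,dE=0$. ∎

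### B.6 Proof of Proposition 2

**Part a).** Let $L=2\alpha\mathbb Z$, $T=\tanh\alpha$ and $j=1-T/\alpha$. Between two lattice points, let $u\in[-\alpha,\alpha]$ be the coordinate centered at their midpoint. Then $G(0)=1/T$, $s=\cosh u/\cosh\alpha$ and $\langle\tanh^2u\rangle=j$.

Put $y=\sin^2(\alpha\xi)$. Summing the geometric series, and solving $G_\xi''=G_\xi$ between lattice points, gives
$$1/t=1+y/\sinh^2\alpha,\qquad r=t^2(1-y+yj/T^2).$$
Thus $g/t^2$ is affine in $y$. It equals $-(1-\theta)(1-\mu)<0$ at $y=0$. Evaluating at $y=1$ shows that (4) is equivalent to
$$j>\gamma(1-T^2)+\theta T^2.$$
As $\alpha$ grows, the left side increases from $0$ to $1$ and the right side decreases from $\gamma$ to $\theta$. So (4) holds exactly for $\alpha>\alpha_*$, where $\alpha_*$ gives equality.

We turn to (3). The function $F$ is even in $u$ and satisfies $F-F''=T/(\alpha s)$, while $s''=s$. Hence $s^2(F/s)'=-Tu/\alpha$. Condition (3) says that
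$$\mu+(1-\mu)F/s-s^{-1-\theta}$$
is negative for $0\le u<\alpha$. This expression vanishes at $u=\alpha$. It is strictly increasing if
$$(T/\alpha)\,u\coth u<(1+\gamma)s^{1-\theta}\qquad(0\le u\le\alpha).\tag{B.4}$$
It suffices to prove (B.4) at $\alpha=\alpha_*$, since by compactness it then holds for slightly larger $\alpha$.

At $\alpha_*$, we have $\theta<j<\gamma$ and $j-\theta=(\gamma-j)/\sinh^2\alpha$. Put $\psi=-\log s\in[0,\log\cosh\alpha]$. Using $\log x\le x-1$ and $1-\theta=T/\alpha+(j-\theta)$,
$$\log\Big(\frac T\alpha u\coth u\Big)+(1-\theta)\psi\le\Big[\frac T\alpha(u\coth u+\psi)-1\Big]+(j-\theta)\psi.\tag{B.5}$$

The function $u\coth u-\log\cosh u$ has derivative $(\tanh u-u)/\sinh^2u\le0$. The bracket is therefore at most $(T/\alpha)\log\cosh\alpha-j$. We also have $T\log\cosh\alpha\le\frac32(\alpha-T)$: both sides vanish at zero, and comparing derivatives reduces to $\log\cosh\alpha\le\frac12\sinh^2\alpha$. So the bracket is at most $j/2<\log(1+j)$.

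For the last term, $\mu<\theta<j$ gives
$$1+\gamma=\frac{1+\theta}{1-\mu}<\frac{1+j}{1-j}=\frac{2\alpha}T-1<2\cosh\alpha.$$
Since $\log\cosh\alpha\le\sinh^2\alpha/(2\cosh\alpha)$, we get
$$(j-\theta)\psi\le\frac{\gamma-j}{1+\gamma}\le\log\frac{1+\gamma}{1+j}.$$
The right side of (B.5) is thus less than $\log(1+\gamma)$, which is (B.4).

**Part b), small $\theta$.** Let $p_1$ be a shortest nonzero vector of $L^*$. Choose the spacing of the hexagonal lattice so that $\epsilon:=\hat c(p_1)=\gamma/1.005$. Then $\epsilon\to0$ as $\theta\to0$, uniformly in $\mu$, and $\sum_{p\ne0}\hat c(p)=O(\epsilon)$.

By (A.3), $G/\langle G\rangle=1+O(\epsilon)$. For $p\neq0$, the Fourier coefficient $\beta_p$ of $\langle G\rangle/G$ is therefore $-\hat c(p)+O(\epsilon^2)$, uniformly in $p$. Since $F(0)=1$, off $L$ we have
$$F(x)-1=-\sum_{p\ne0}\hat c(p)\beta_p(1-\cos p\cdot x)\le\epsilon(1+O(\epsilon))(1-s(x))<\gamma(1-s(x)).$$
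Together with $s^{-\theta}\ge1+\theta(1-s)$, this gives (3).

For (4), put $x_p=\hat c(\xi+p)/\epsilon$ and $\rho_p=|\xi+p|/|p_1|$. We claim that $\sum_p x_p(x_p-1.01)>0$ for small $\epsilon$. The points $(\xi+p)/|p_1|$ form a translate of the unit hexagonal lattice. Comparing areas of Voronoi cells, the number with $\rho_p\le\rho$ is at most
$$\mathcal N(\rho)=\frac{2\pi}{\sqrt3}\Big(\rho+\frac1{\sqrt3}\Big)^2.$$
The terms are bounded as follows.

- Some point has $\rho_p\le1/\sqrt3$. It has $x_p\ge3^{3/2}-o(1)$ and contributes at least $21.7$.
- At most nine points have $\rho_p\le1$. They have $x_p\ge1$, so each contributes at least $-0.01$.
- The others have $x_p\le(1+o(1))\rho_p^{-3}$. Since $3\int_1^\infty\mathcal N(\rho)\rho^{-4}d\rho<18.4$, they contribute at least $-18.6$ in total.

This proves the claim. Parseval's identity and $G\le G(0)$ now give
$$\frac rt\ge\frac{\langle G\rangle}{G(0)}\cdot\frac{\sum_p\hat c(\xi+p)^2}{\sum_p\hat c(\xi+p)}\ge(1-O(\epsilon))\,1.01\,\epsilon>\gamma.$$
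Since $\theta<\gamma$, this implies (A.4).

**Part b), $\theta$ close to one.** Let the hexagonal lattice have large spacing $\ell$. Let $V$ be the Voronoi cell of the origin, whose circumradius is $\ell/\sqrt3$, and put $\pi_0(z)=e^{-|z|}/G(z)$. Constants in this part are absolute.

Take $z\in V$. For the six nearest lattice points $y$,
$$|z-y|-|z|=\frac{|z-y|^2-|z|^2}{|z-y|+|z|}\ge\tfrac12\operatorname{dist}(z,\partial V).$$
For all other nonzero lattice points, $|z-y|-|z|\ge|y|/3$. It follows that $s(z)\le Ce^{-|z|}$ on $V$, and that the average of $1-\pi_0$ over $V$ is $O(1/\ell)$. Since $|G_\xi/G|^2\ge1-4(1-\pi_0)$, we obtain $r\ge1-C_1/\ell$ for some constant $C_1$. Also, $1-t\le Ce^{-\ell}$.

Choose $\ell=(C_1+1)/(1-\theta)$. Then $r\ge\theta+1/\ell$ and $\gamma\le2\ell$, so (A.4) holds for $\theta$ close to one.

For (3), it suffices to show that $Fs^\theta<1$ on $V\setminus\{0\}$. Unfolding the cell average gives
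$$F(x)=\frac1v\int\pi_0(z)e^{|z|-|z-x|}dz\le\frac1v\int\pi_0(z)e^{x\cdot z/|z|}dz.\tag{B.6}$$
The probability density $\pi_0/v$ is even, so $F(x)\le\cosh|x|$. Moreover, $\pi_0(z)\le\min(1,e^{\ell/\sqrt3-|z|})$, so the direction $z/|z|$ has a bounded density on the circle. Then (B.6) also gives $F(x)\le Ce^{|x|}/\sqrt{|x|}$. On $V$, therefore,
$$Fs^\theta\le Ce^{(1-\theta)|x|}/\sqrt{|x|}\le Ce^{C_1+1}/\sqrt{|x|}.$$
This is less than one for $|x|\ge\rho_0$, where $\rho_0$ is an absolute constant.

For $|x|\le\rho_0$, we have $s(x)=e^{-|x|}+O(|x|e^{-\ell})$. By convexity, $\log\cosh|x|\le c_0|x|$ there, with $c_0=\rho_0^{-1}\log\cosh\rho_0<1$. Hence $\log(Fs^\theta)\le(c_0-\theta+o(1))|x|<0$ for $x\ne0$ and $\theta$ close to one. ∎

### B.7 Proof of Theorem 4

Write $X=\mathbb R^k/\Lambda$ and use local units, so that the torus is $\mathbb R^k/\kappa\Lambda$. We write $\varphi$ for the farm density as well. Fix a viable lattice $L$. Constants may now depend on $L$ and on the geography.

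Call $\Phi:\mathbb R^k\to\mathbb R^k$ an *$\epsilon$-distortion* if two conditions hold. First, $\Phi-\mathrm{id}$ is $\epsilon$-Lipschitz. Second, there are a sublattice $\Lambda_0\subset L$ and a linear map $Z$, with $Z\Lambda_0=\kappa\Lambda$, such that $\Phi(x+y)=\Phi(x)+Zy$ for $y\in\Lambda_0$. For $\epsilon<1$, such a map induces a homeomorphism from $\mathbb R^k/\Lambda_0$ onto the torus.

**Lemma B.1.** *If $\epsilon+1/\kappa$ is small enough, then for every $\epsilon$-distortion there is a strictly stable equilibrium with cities $y_i=\Phi(i)$, $i\in L/\Lambda_0$.*

*Proof.* Here $o(1)$ refers to $\epsilon+1/\kappa\to0$ and is uniform in $\Phi$ and in location.

*Step 1: comparison with the lattice.* Write $a_i,\varphi_i$ for the values at $y_i$, and look for city masses
$$E_i=v\varphi_i\exp(e_i),\qquad n_i=\big(a_i\varphi_ivG(0)^\theta\big)^{1/(1-\theta)}\exp(u_i).\tag{B.7}$$
These determine $\Delta,Y,q$. We must solve $\mathcal F(e,u)=0$, where
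$$\mathcal F(e,u)_i=\Big(\log\frac{E_i}{n_iq(y_i)},\ \log\frac{a_iE_i\Delta(y_i)^\theta}{n_i}\Big).$$

Consider first the exact lattice in $\mathbb R^k$, with constant $a,\varphi$ and with $e=u=0$. There $\Delta=n_iG$ and $q=(E_i/n_i)(\mu s+(1-\mu)F)$. So $\mathcal F=0$, and $aq\Delta^\theta$ is the left side of (3). The matrices $P$, $W$ and $QP$, acting between cities, are convolutions. Their symbols are
$$t,\qquad\mu t,\qquad\varrho:=\mu t^2+(1-\mu)r.$$
For the last one, the part of $(QP)_{ij}$ due to farmers is $(1-\mu)v^{-1}\int\pi_i\pi_j$, with $\pi_i(z)=e^{-|z-i|}/G(z)$. Its symbol is $(1-\mu)r$.

Now take the distorted lattice, with $\|(e,u)\|=o(1)$. On each ball of fixed radius about a city, the torus is Euclidean, the cities converge to a translate of $L$, and $a,\varphi$ vary by a factor $1+o(1)$. Globally, $a,\varphi,n_i,E_i,\Delta,q$ are bounded above and below. All the summands, integrands and matrix entries above are therefore bounded by $Ce^{-\text{distance}/2}$.

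Dominated convergence gives three conclusions. First, $\|\mathcal F(0)\|=o(1)$. Second, $aq\Delta^\theta$ is uniformly within $o(1)$ of its lattice counterpart. Third, the differences between $P,W,QP$ and the corresponding convolutions on $L/\Lambda_0$ have absolute row and column sums $o(1)$.

*Step 2: solving the equations.* The derivative of $\mathcal F$ is
$$(e,u)\mapsto(e-u-We+QPu,\ e-u+\theta Pu).$$
On the lattice, its symbol has determinant
$$(1-\mu t)(\theta t-1)+1-\varrho=g(\xi)<0.$$
By Wiener's lemma, it has a bounded inverse in the supremum norm, uniformly in $\Lambda_0$. By Step 1, so does $D\mathcal F(0)$.

The map $\mathcal F$ is composed of linear maps and logarithms of positive sums or integrals of exponentials. Its second derivative is therefore uniformly bounded. The contraction mapping theorem gives a zero $(e,u)$ of norm $o(1)$. On a fixed ball about the origin it also gives
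$$\|(e',u')-(e,u)\|\le C\|\mathcal F(e',u')\|.\tag{B.8}$$
By Appendix A.1, we obtain a market equilibrium with $\omega=1$ at every city. Population scaling then gives $\lambda$ the correct total mass.

*Step 3: vacant locations.* Near $y_i$, write
$$\Delta(x)=n_ie^{-|x-y_i|}+\tilde\Delta(x),\qquad q(x)=\frac{\mu E_i}{\Delta(y_i)}e^{-|x-y_i|}+\tilde q(x).$$
On the exact lattice, $\tilde\Delta$ and $\tilde q$ are continuously differentiable near the city and even about it. Their gradients vanish there. In the distorted economy, the gradients converge to the lattice gradients, in essential supremum near the city, by the argument of Step 1. Also, $\operatorname{Lip}(\log a)=o(1)$.

The two cusps have slopes bounded away from zero. Hence $aq\Delta^\theta$ decreases strictly along rays within some fixed distance of each city. Outside these neighborhoods, (3) and Step 1 show that it is below its value at the cities.

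*Step 4: negative definiteness.* For $\nu=f\lambda$, we have $D_\nu=Pf$ and $S_\nu=Wf$. On the cities, (B.1) gives $h=\mathcal Jf$, where
$$\dot z=\big(\sigma I-W-(\sigma-1)QP\big)^{-1}(W-QP)f,\qquad \mathcal Jf=\dot z+\frac\theta\sigma P\big(f-(\sigma-1)\dot z\big).$$
On the lattice, the symbol of $\mathcal J$ is
$$\frac{g(\xi)}{\sigma-\mu t-(\sigma-1)\varrho}\le-c,$$
where the denominator is at least $1-\mu$.

The weights $\lambda_i$ are bounded above and below, and are locally constant up to a factor $1+o(1)$. Conjugating $P,W,QP$ by $\operatorname{diag}(\sqrt{\lambda_i})$ thus preserves the row and column estimates of Step 1. By Schur's test, the conjugated matrices are within $o(1)$ of the convolutions in $\ell^2$ operator norm. The same then holds for $\mathcal J$. Therefore
$$\iint H\,d\nu\,d\nu=\sum_i\lambda_if_i(\mathcal Jf)_i\le-(c-o(1))\sum_i\lambda_if_i^2.\qquad∎$$

*Proof of a).* Round a basis of $\kappa\Lambda$ to points of $L$. For large $\kappa$, this gives a sublattice $\Lambda_0$ and a map $Z=I+O(1/\kappa)$ with $Z\Lambda_0=\kappa\Lambda$. The number of cities $|L/\Lambda_0|$ is of order $\kappa^k$.

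Displace each point $Zi$ by an arbitrary vector of length at most a small constant $c$. Extend the displacements periodically by cone functions with disjoint supports. The resulting map is an $O(c+1/\kappa)$-distortion, so Lemma B.1 applies.

*Proof of b).* Fix a nonzero $p\in\Lambda^*$ and a small $\eta\ge0$. Put $\Psi(x)=x+\eta p\sin(p\cdot x)/|p|^2$. By rounding a basis of $\kappa\Lambda/(1+2\eta)$, choose $\Lambda_0$ so that $Z\to(1+2\eta)I$. Then $\Phi(x)=\kappa\Psi(Zx/\kappa)$ is an $O(\eta+1/\kappa)$-distortion.

As $\kappa\to\infty$, the cities near $\kappa\Psi(x)$ converge locally to a translate of the lattice
$$L_x=(1+2\eta)D\Psi(x)L.$$
In (B.7), replace $v$ and $G(0)$ by their values for this local lattice. This defines $(e',u')=O(\eta)$, and the comparison in Step 1, made with $L_x$, gives $\mathcal F(e',u')\to0$. By (B.8), before population scaling,
$$q(y_i)=(1+o(1))\,a_i^{-1/(1-\theta)}\big(\varphi_i\,\chi(L_x)\big)^{-\theta/(1-\theta)}.$$

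Return to the original units of length and mass. Earnings converge weakly to $\varphi$, and $\lambda=E/(A^{\sigma-1}q)^{1/\sigma}$. So the unnormalized population converges weakly to the density
$$y\mapsto\psi(y)\,\chi\big(L_{\Psi^{-1}(y)}\big)^{\theta/(\sigma(1-\theta))},$$
where $\psi>0$ depends only on the geography and the parameters. If $m_\eta$ is its integral, normalizing total population multiplies the real wage by $m_\eta^{1-\theta}+o(1)$.

For $\eta=0$, we have $\chi(L_x)=\chi(L)$. For small $\eta>0$, the symmetric matrix $(1+2\eta)D\Psi(x)$ has all eigenvalues greater than one, and its stretch in the direction $p$ varies with $x$. By Appendix A.2, $\chi(L_x)$ is then nonconstant and everywhere greater than $\chi(L)$. The two normalized limits therefore differ, and the real-wage ratio converges to $(m_\eta/m_0)^{1-\theta}>1$. ∎
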